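\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\s}{\mathbf{s}}

\begin{document}

\title[A short proof of IBP formulae for stochastic volatility models]{A short proof of the integration by parts formulae for stochastic volatility models with unbounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the unbiased Bismut-Elworthy-Li formulae of Chen, Frikha and Li for stochastic volatility models with unbounded drift, with the same assumptions, payoffs and weights. The price and its gradient, the latter multiplied by the time to maturity, solve a triangular Volterra system. One iteration argument for this system gives the probabilistic representation and both integration by parts formulae, and the weights turn out to be the entries of a product of $3\times3$ matrices. No estimate or regularity result on the transition density of the model is needed. We also show that the original $L^p$-moment statement fails in its equality case and holds in all the others.
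\end{abstract}

\maketitle

\section{Introduction}

We study the stochastic volatility model
\begin{equation}\label{sde}
\left\{
\begin{aligned}
S_t&=s_0+\int_0^t rS_s\,ds+\int_0^t\sigma_S(Y_s)S_s\,dW_s,\\
Y_t&=y_0+\int_0^t b_Y(Y_s)\,ds+\int_0^t\sigma_Y(Y_s)\,dB_s,
\end{aligned}
\right.
\end{equation}
where $r\in\R$, the Brownian motions $W$ and $B$ have correlation $\rho\in(-1,1)$, and the drift $b_Y$ may be unbounded. Set $X=\ln S$. For a maturity $T>0$ and a measurable payoff $h$, our subject is the Delta and the Vega
\[
\partial_{s_0}\E[h(X_T,Y_T)]\qquad\text{and}\qquad\partial_{y_0}\E[h(X_T,Y_T)].
\]

Integration by parts (IBP) formulae write such derivatives as expectations of the payoff times a weight, see Fourni\'e et al.\ \cite{FLLLT}. In general the process and the weight must then be discretized, which creates a bias. For the price, Bally and Kohatsu-Higa \cite{BK} removed the bias by reading the parametrix series as an expectation over a Markov chain on a random time grid, see also Henry-Labord\`ere, Tan and Touzi \cite{HTT}. Andersson and Kohatsu-Higa \cite{AK} and Doumbia, Oudjane and Warin \cite{DOW} obtained finite variance by changing the law of the grid. Frikha, Kohatsu-Higa and Li \cite{FKL} derived unbiased IBP formulae for killed diffusions: they transfer the derivative along the chain, integrate by parts on one interval of the grid, and average over the intervals in proportion to their lengths. Chen, Frikha and Li \cite{CFL} carried out this program for \eqref{sde}. To handle the unbounded drift they freeze the coefficients along its flow, a device also used for density estimates in \cite{DM,MPZ}. Their main result is \cite[Theorem 4.1]{CFL}, which rests on the representation of the price in \cite[Theorem 3.1]{CFL}. Throughout, numbering refers to the arXiv version of November 2020.

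We prove both theorems again. The chain, the weights and the one-step transfer formula are those of \cite{CFL}, but no result of that paper is used. Three changes shorten the argument.
\begin{enumerate}
\item We differentiate the first order expansion of the price $u$ \emph{before} iterating it. The splitting $t=s+(t-s)$ turns the result into a closed system for $(u,t\partial_xu,t\partial_yu)$. This replaces the separate induction for the price, the termwise differentiation of the series, the repeated transfers and the merging of the local IBP formulae.
\item We regard each weight as a function of the starting point and of the normalized Gaussian noise, and we bound all its derivatives at once. The size of every weight is then read off its definition. The commutation formulae of \cite[Lemma 2.2]{CFL} and the explicit expansions that follow from them are not needed.
\item The Cauchy-Schwarz inequality separates the payoff from the weights, and the last Gaussian step of the chain deals with irregular payoffs. This replaces the heat kernel convolution bounds and the appeal to the Kusuoka-Stroock theorem on smooth densities.
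\end{enumerate}
These changes have precedents. Integral systems for a function and its derivatives are iterated along random times in \cite{DOW,HOTTW}, with different unknowns and weights. Matrix weights carry derivatives along a Markov chain in Crisan and Kohatsu-Higa \cite{CK}. Our graded spaces are a variant of those in \cite{FKL,CFL}, and bounding all derivatives with one power of time is the idea behind the Kusuoka-Stroock functions of \cite{Ku}. Our contribution is the system \eqref{system} and the identification of the weights of \cite{CFL} with its iterated kernels.

One point of the original statement needs correction. For Beta jump times with parameter $\alpha$, finite $L^p$-moments are asserted in \cite{CFL} when $p(\frac12-\alpha)\le1-\alpha$, although the proof there uses the strict inequality. We prove them under the strict inequality, as a case of a criterion for general jump times, and we give a counterexample in the case of equality.

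Section \ref{sec:prelim} sets up the chain and its calculus. Section \ref{sec:rep} states the representation of the price and establishes the first order expansion. Section \ref{sec:ibp} states the IBP formulae and proves the two theorems together. Appendix \ref{app} contains a Gaussian moment bound and the counterexample.

\subsection*{Notations}
Points of $\R^2$ are written $z=(x,y)$, and $z_0=(x_0,y_0)$ with $x_0=\ln s_0$. We put $\partial_1=\partial_x$ and $\partial_2=\partial_y$. The space $\mathcal C^k_b$ consists of the $\mathcal C^k$ functions that are bounded together with their derivatives up to order $k$. Matrices carry the operator norm. We set $\Delta_n(T)=\{\s\in\R^n:0<s_1<\dots<s_n<T\}$, and $\Delta_0(T)$ is a point of mass one. Empty products equal $1$. For $\gamma\ge0$, $\mathcal B_\gamma(\R^2)$ is the space of Borel functions with
\[
\|h\|_\gamma:=\sup_z|h(z)|e^{-\gamma|z|^2}<\infty.
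\]
The constants $C$ and $q$ may change from line to line. They never depend on the time grid, and they do not depend on the starting point unless we say so.

\section{Preliminaries: the model, the Markov chain and its calculus}\label{sec:prelim}

\subsection{Assumptions}
Let $a_S=\sigma_S^2$ and $a_Y=\sigma_Y^2$. The hypotheses are those of \cite{CFL}.
\begin{trivlist}
\item[\textbf{(AR)}] $\sigma_S,\sigma_Y\in\mathcal C_b^\infty(\R)$, and $b_Y$ is smooth with $b_Y'\in\mathcal C_b^\infty(\R)$.
\item[\textbf{(ND)}] $\sigma_S,\sigma_Y>0$, and $\kappa^{-1}\le a_S,a_Y\le\kappa$ for some $\kappa\ge1$.
\end{trivlist}
We put $L=\|b_Y'\|_\infty$ and
\begin{equation}\label{defc}
c=16\,\kappa\,T e^{2LT}.
\end{equation}
The process $(X,Y)$ has semigroup $P_th(z_0)=\E[h(X_t,Y_t)]$ and generator
\[
\mathcal L=r\partial_x+\tfrac12a_S(y)(\partial_x^2-\partial_x)+b_Y(y)\partial_y+\tfrac12a_Y(y)\partial_y^2+\rho(\sigma_S\sigma_Y)(y)\partial_x\partial_y .
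\]
We use Kolmogorov's backward equation in its classical form \cite[Chapter 5]{Fr}. Under \textbf{(AR)}, if $h\in\mathcal C_b^\infty(\R^2)$, then $u(t,z)=P_th(z)$ belongs to $\mathcal C^{1,2}([0,T]\times\R^2)$, the functions $u$, $\nabla u$, $\nabla^2u$ are bounded there, and $\partial_tu=\mathcal Lu$. (The bounds are uniform in $z$ because the derivatives of the stochastic flow solve linear equations with bounded coefficients.)

\subsection{The approximation process}
Let $m_t(y)$ solve $\dot m_t=b_Y(m_t)$ with $m_0=y$, and write $m'=\partial_ym_t(y)$. The approximation process started at $z=(x,y)$ is obtained by replacing $Y_s$ with $m_s(y)$ in all the coefficients of the equation for $(X,Y)$. At time $t$ it is Gaussian, with mean and covariance
\[
\mu_t(z)=\Big(x+rt-\frac12\int_0^ta_S(m_s(y))\,ds,\ m_t(y)\Big),\qquad
\Sigma_t(y)=\int_0^t\begin{pmatrix}a_S&\rho\sigma_S\sigma_Y\\ \rho\sigma_S\sigma_Y&a_Y\end{pmatrix}(m_s(y))\,ds .
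\]
Let $\Lambda_t(y)$ be the lower triangular matrix with positive diagonal such that $\Lambda_t\Lambda_t^\top=\Sigma_t$, and set
\[
\Phi_t(z,\xi)=(\Phi^X,\Phi^Y)=\mu_t(z)+\Lambda_t(y)\xi,\qquad\xi\in\R^2 .
\]
Thus the approximation process at time $t$ has the law of $\Phi_t(z,Z)$, where $Z\sim\mathcal N(0,I_2)$. Note that $\partial_x\Phi=(1,0)$, and that $\Phi^Y$ and $\partial_y\Phi$ do not depend on $x$.

\subsection{The Markov chain on a random grid}
Let $N$ be a renewal process with jump times $0=\tau_0<\tau_1<\cdots$, whose increments have density $f$ and distribution function $F$. We assume that $f>0$ on $(0,T]$ and $F(T)<1$, as is needed for the weights to be defined. Put $\zeta_i=\tau_i\wedge T$ and $\delta_i=\zeta_i-\zeta_{i-1}$. Given independent $\mathcal N(0,I_2)$ vectors $Z_i=(Z_i^1,Z_i^2)$, independent of $N$, define
\[
\bar z_0=z_0,\qquad\bar z_i=(\bar X_i,\bar Y_i)=\Phi_{\delta_i}(\bar z_{i-1},Z_i),\qquad1\le i\le N_T+1 .
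\]
For $\s\in\Delta_n(T)$, we write $\E_\s$ for the expectation over the $Z_i$ when the grid is fixed at $(\zeta_1,\dots,\zeta_{n+1})=(s_1,\dots,s_n,T)$. By independence of the increments of $(\tau_i)$, every nonnegative or integrable functional $G$ of the grid and of the $Z_i$ satisfies
\begin{equation}\label{renewal}
\E[G]=\sum_{n\ge0}\int_{\Delta_n(T)}\varrho_n\,\E_\s[G]\,d\s,\qquad\varrho_n=(1-F(\delta_{n+1}))\prod_{i=1}^nf(\delta_i).
\end{equation}
The moment statements will hold under the condition
\begin{equation}\label{Mp}
\int_0^Tt^{-p/2}f(t)^{1-p}\,dt<\infty .
\end{equation}
For $p=1$, it holds whatever $f$ is.

\begin{example}\label{ex:beta}
For a Poisson process, \eqref{Mp} means $p<2$. The Beta jump times used in the moment estimates of \cite{CFL} have density
\[
f(t)=(1-\alpha)\bar\tau^{\alpha-1}t^{-\alpha}\mathbf 1_{(0,\bar\tau]}(t),\qquad\alpha\in(0,1),\quad\bar\tau>T.
\]
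For them, \eqref{Mp} means $p(\frac12-\alpha)<1-\alpha$. If $\alpha=\frac12$, every $p\ge1$ is allowed.
\end{example}

\subsection{Malliavin calculus for one step of the chain}

\begin{definition}
For $k\in\mathbb Z$, let $\M_k$ be the space of Borel functions $H(t,y,\xi)$ on $(0,T]\times\R\times\R^2$ that are smooth in $(y,\xi)$ and have the following property. For every partial derivative $\partial$ in $(y,\xi)$, including that of order zero, there are $C$ and $q$ such that
\[
|\partial H(t,y,\xi)|\le C\,t^{k/2}(1+|\xi|)^q .
\]
For $H\in\M_k$ and $j,l\in\{1,2\}$, set
\[
\I^{(j)}(H)=\sum_{i=1}^2(\Lambda_t(y)^{-1})_{ij}\,(\xi_iH-\partial_{\xi_i}H),\qquad\I^{(j,l)}(H)=\I^{(l)}(\I^{(j)}(H)).
\]
\end{definition}

These are the integral operators of \cite[Section 2.4]{CFL}, written in the variable $\xi$ instead of the arrival point $\Phi_t(z,\xi)$. The flow derivative $\partial_{\bar Y_i}$ of that paper is our $\partial_y$, taken at fixed $\xi$.

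In an expectation involving a single step, $\xi$ is understood to be replaced by $Z$. Since $(\partial_jg)(\Phi_t)=\sum_i(\Lambda_t^{-1})_{ij}\partial_{\xi_i}[g(\Phi_t)]$, Gaussian integration by parts gives the duality formula
\begin{equation}\label{duality}
\E\big[(\partial_jg)(\Phi_t)\,H\big]=\E\big[g(\Phi_t)\,\I^{(j)}(H)\big],\qquad g\in\mathcal C^1_b(\R^2),\ H\in\M_k .
\end{equation}

\begin{lem}\label{lem:rules}
\leavevmode
\begin{enumerate}
\item[(i)] $\M_{k+1}\subset\M_k$, $\ \M_k\M_l\subset\M_{k+l}$, $\ \partial_y\M_k\subset\M_k$ and $\I^{(j)}(\M_k)\subset\M_{k-1}$.
\item[(ii)] $m'-1\in\M_2$, and both $\partial_y\Phi^X$ and $\partial_y\Phi^Y-m'$ belong to $\M_1$.
\item[(iii)] If $\varphi$ is smooth and $\varphi'\in\mathcal C_b^\infty(\R)$, then $[\varphi]:=\varphi(\Phi^Y)-\varphi(m_t(y))$ belongs to $\M_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three inclusions in (i) follow from the definition and the Leibniz rule. From $m'=\exp\int_0^tb_Y'(m_s(y))\,ds$ and induction on the order, all the $y$-derivatives of $m_t(y)$ of positive order are bounded on $[0,T]\times\R$. Hence $\int_0^t\psi(m_s(y))\,ds\in\M_2$ for every $\psi\in\mathcal C_b^\infty(\R)$, and likewise $m'-1=\int_0^tb_Y'(m_s)\,\partial_ym_s\,ds\in\M_2$.

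The matrix $\Sigma_t/t$ therefore has entries in $\M_0$. By \textbf{(ND)}, its eigenvalues lie in $[(1-|\rho|)/\kappa,2\kappa]$, so it stays in a compact set of positive definite matrices. The Cholesky factor and its inverse are smooth functions of a positive definite matrix. Consequently the entries of $\Lambda_t$ are in $\M_1$ and those of $\Lambda_t^{-1}$ are in $\M_{-1}$. This completes (i), and (ii) follows by differentiating $\Phi_t=\mu_t+\Lambda_t\xi$.

For (iii), put $\eta=(\Lambda_t\xi)_2\in\M_1$. Then $[\varphi]=\eta\int_0^1\varphi'(m_t+\lambda\eta)\,d\lambda$. Every derivative of positive order of $m_t+\lambda\eta$ is bounded by $C(1+|\xi|)$, so the integral belongs to $\M_0$ by the chain rule.
\end{proof}

\section{Probabilistic representation of the marginal law}\label{sec:rep}

Set $c_S=\frac12[a_S]$, $c_Y=\frac12[a_Y]$, $c_{Y,S}=\rho[\sigma_S\sigma_Y]$ and $c_b=[b_Y]$. These four functions are in $\M_1$, so that by Lemma \ref{lem:rules}
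\[
\vartheta:=\I^{(1,1)}(c_S)-\I^{(1)}(c_S)+\I^{(2,2)}(c_Y)+\I^{(2)}(c_b)+\I^{(1,2)}(c_{Y,S})\in\M_{-1}.
\]
On $\{N_T=n\}$, define
\[
\theta_i=\frac{\vartheta(\delta_i,\bar Y_{i-1},Z_i)}{f(\delta_i)}\quad(1\le i\le n),\qquad\theta_{n+1}=\frac1{1-F(\delta_{n+1})},\qquad\Pi^0=\prod_{i=1}^{n+1}\theta_i .
\]

\begin{theorem}\label{thm:rep}
Assume \textbf{(AR)} and \textbf{(ND)}, and let $c$ be given by \eqref{defc}. If $0\le\gamma<c^{-1}$ and $h\in\mathcal B_\gamma(\R^2)$, then $h(X_T,Y_T)$ is integrable and
\[
\E[h(X_T,Y_T)]=\E\big[h(\bar X_{N_T+1},\bar Y_{N_T+1})\,\Pi^0\big].
\]
If $p\ge1$ satisfies \eqref{Mp} and $p\gamma<c^{-1}$, the random variable on the right-hand side is in $L^p(\mathbb P)$.
\end{theorem}

This theorem is proved together with Theorem \ref{thm:ibp}. The starting point is the usual first order expansion \cite{BK,CFL}.

\begin{lem}\label{lem:duhamel}
Let $h\in\mathcal C_b^\infty(\R^2)$ and $u(t,z)=P_th(z)$. For $t\in(0,T]$ and $z\in\R^2$,
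\begin{equation}\label{duhamel}
u(t,z)=\E\big[h(\Phi_t(z,Z))\big]+\int_0^t\E\big[\vartheta(s,y,Z)\,u(t-s,\Phi_s(z,Z))\big]\,ds .
\end{equation}
\end{lem}

\begin{proof}
Let $\bar{\mathcal L}_s$ be $\mathcal L$ with its coefficients evaluated at $m_s(y)$. Apply It\^o's formula to $u(t-s,\cdot)$, $0\le s\le t$, along the approximation process. Since $\partial_tu=\mathcal Lu$ and $\nabla u$ is bounded, taking expectations yields
\[
u(t,z)=\E[h(\Phi_t)]+\int_0^t\E\big[\big((\mathcal L-\bar{\mathcal L}_s)u(t-s,\cdot)\big)(\Phi_s)\big]\,ds .
\]
At the point $\Phi_s$, the operator $\mathcal L-\bar{\mathcal L}_s$ equals $c_S(\partial_1^2-\partial_1)+c_Y\partial_2^2+c_b\partial_2+c_{Y,S}\partial_1\partial_2$. Remove the derivatives by \eqref{duality}.
\end{proof}

\section{The integration by parts formulae}\label{sec:ibp}

\subsection{Transfer of the derivative over one step}
Define
\begin{align*}
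\vartheta^X&=\I^{(1)}(\partial_yc_S),\\
\vartheta^Y&=m'\vartheta+\I^{(1)}(\partial_yc_{Y,S})+\I^{(2)}(\partial_yc_Y),\\
\vartheta^c&=\partial_y\vartheta+\I^{(1)}\big(\vartheta\,\partial_y\Phi^X-\vartheta^X\big)+\I^{(2)}\big(\vartheta\,\partial_y\Phi^Y-\vartheta^Y\big).
\end{align*}

\begin{lem}\label{lem:transfer}
The functions $\vartheta^X$, $\vartheta^Y$, $\vartheta^c$ belong to $\M_{-1}$. For $g\in\mathcal C_b^1(\R^2)$ and $s\in(0,T]$,
\begin{align*}
\partial_x\E[\vartheta\,g(\Phi_s)]&=\E\big[\vartheta\,(\partial_1g)(\Phi_s)\big],\\
\partial_y\E[\vartheta\,g(\Phi_s)]&=\E\big[\vartheta^X(\partial_1g)(\Phi_s)+\vartheta^Y(\partial_2g)(\Phi_s)+\vartheta^cg(\Phi_s)\big].
\end{align*}
\end{lem}

\begin{proof}
Since $c_S,c_Y,c_{Y,S}\in\M_1$, Lemma \ref{lem:rules}(i) gives
\begin{equation}\label{admissible}
\vartheta^X\in\M_0,\qquad\vartheta^Y-m'\vartheta\in\M_0 .
\end{equation}
In particular $\vartheta^X,\vartheta^Y\in\M_{-1}$. By Lemma \ref{lem:rules}(ii), the arguments of $\I^{(1)}$ and $\I^{(2)}$ in $\vartheta^c$ are in $\M_0$, so $\vartheta^c\in\M_{-1}$.

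The first identity holds because $\partial_x\vartheta=0$ and $\partial_x\Phi=(1,0)$. For the second, differentiation under the expectation gives
\[
\E\big[\vartheta\,\partial_y\Phi^X(\partial_1g)(\Phi_s)+\vartheta\,\partial_y\Phi^Y(\partial_2g)(\Phi_s)+\partial_y\vartheta\;g(\Phi_s)\big].
\]
Subtract $\E[\vartheta^X(\partial_1g)(\Phi_s)+\vartheta^Y(\partial_2g)(\Phi_s)]$ and apply \eqref{duality}. What remains is $\E[\vartheta^cg(\Phi_s)]$.
\end{proof}

\subsection{The formulae for the Delta and the Vega}
We work on $\{N_T=n\}$. With each function evaluated at $(\delta_i,\bar Y_{i-1},Z_i)$, put
\[
(\theta_i^X,\theta_i^Y,\theta_i^c)=
\begin{cases}
(\vartheta^X,\vartheta^Y,\vartheta^c)/f(\delta_i),&1\le i\le n,\\
(\partial_y\Phi^X,\partial_y\Phi^Y,0)/(1-F(\delta_i)),&i=n+1 .
\end{cases}
\]
These are the weights $\overrightarrow\theta^{e,X}_i$, $\overrightarrow\theta^{e,Y}_i$, $\overrightarrow\theta^{c}_i$ of \cite[Lemma 4.1]{CFL}. For $\theta_i^Y$, this is seen by taking the factor $m'$, which does not depend on $\xi$, out of the integral operators in that paper's definition.

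The symbol $\I_i^{(j)}$ means that $\I^{(j)}$ is applied to the underlying function before it is evaluated at step $i$. Write $\theta_{[k,l]}=\prod_{i=k}^l\theta_i$ and $\theta^Y_{[k,l]}=\prod_{i=k}^l\theta^Y_i$. The weights of \cite[Theorem 4.1]{CFL} are
\begin{align*}
\Pi^x&=\sum_{k=1}^{n+1}\delta_k\,\theta_{[1,k-1]}\,\I_k^{(1)}(\theta_k)\,\theta_{[k+1,n+1]},\\
\Pi^y&=\sum_{k=1}^{n+1}\delta_k\Big\{\theta^Y_{[1,k-1]}\big(\I_k^{(1)}(\theta_k^X)+\I_k^{(2)}(\theta_k^Y)\big)\theta_{[k+1,n+1]}+\sum_{j=1}^k\theta^Y_{[1,j-1]}\,\theta_j^c\,\theta_{[j+1,n+1]}\\
&\hspace{2.2cm}+\sum_{j=1}^{k-1}\theta^Y_{[1,j-1]}\,\theta_j^X\,\theta_{[j+1,k-1]}\,\I_k^{(1)}(\theta_k)\,\theta_{[k+1,n+1]}\Big\}.
\end{align*}

\begin{theorem}\label{thm:ibp}
Assume \textbf{(AR)} and \textbf{(ND)}, and let $c=c(T,b_Y,\kappa)$ be given by \eqref{defc}. If $0\le\gamma<c^{-1}$ and $h\in\mathcal B_\gamma(\R^2)$, then $\E[h(X_T,Y_T)]$ is a $\mathcal C^1$ function of $(s_0,y_0)\in(0,\infty)\times\R$, and
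\begin{align*}
s_0T\,\partial_{s_0}\E[h(X_T,Y_T)]&=\E\big[h(\bar X_{N_T+1},\bar Y_{N_T+1})\,\Pi^x\big],\\
T\,\partial_{y_0}\E[h(X_T,Y_T)]&=\E\big[h(\bar X_{N_T+1},\bar Y_{N_T+1})\,\Pi^y\big].
\end{align*}
If $p\ge1$ satisfies \eqref{Mp} and $p\gamma<c^{-1}$, the random variables on the right-hand sides are in $L^p(\mathbb P)$. For the Beta jump times of Example \ref{ex:beta}, condition \eqref{Mp} reads $p(\frac12-\alpha)<1-\alpha$, and it holds for all $p\ge1$ when $\alpha=\frac12$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:rep} and \ref{thm:ibp}]
Let $\Pi=(\Pi^0,\Pi^x,\Pi^y)^\top$ and $V_h(z_0)=\E[h(\bar z_{N_T+1})\Pi]$. Since $s_0\partial_{s_0}=\partial_{x_0}$, the three formulae amount to
\begin{equation}\label{goal}
(P_Th,\ T\partial_xP_Th,\ T\partial_yP_Th)^\top=V_h .
\end{equation}

\medskip
\noindent\emph{Step 1: a triangular system.}
Let $h\in\mathcal C_b^\infty(\R^2)$ and $u(t,\cdot)=P_th$. The function $U=(u,\,t\partial_xu,\,t\partial_yu)^\top$ is bounded on $[0,T]\times\R^2$. We claim that
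\begin{equation}\label{system}
U(t,z)=\E\big[h(\Phi_t(z,Z))\,v(t,y,Z)\big]+\int_0^t\E\big[A^t(s,y,Z)\,U(t-s,\Phi_s(z,Z))\big]\,ds,
\end{equation}
where, with the entries of $v$ evaluated at $(t,y,\xi)$ and those of $A^t$ at $(s,y,\xi)$,
\[
v=\begin{pmatrix}1\\ t\,\I^{(1)}(1)\\ t\,\I^{(1)}(\partial_y\Phi^X)+t\,\I^{(2)}(\partial_y\Phi^Y)\end{pmatrix},\qquad
A^t=\begin{pmatrix}\vartheta&0&0\\ s\,\I^{(1)}(\vartheta)&\vartheta&0\\ s\,\I^{(1)}(\vartheta^X)+s\,\I^{(2)}(\vartheta^Y)+t\,\vartheta^c&\vartheta^X&\vartheta^Y\end{pmatrix}.
\]
The first row is \eqref{duhamel}. For the other two, differentiate \eqref{duhamel} in $x$ or $y$ and multiply by $t$. This may be done under the integral, because the $z$-gradient of $\vartheta\,u(t-s,\Phi_s)$ is bounded by $Cs^{-1/2}(1+|\xi|)^q$. By \eqref{duality}, the term $\E[h(\Phi_t)]$ produces $v$. In the integral, use Lemma \ref{lem:transfer} with $g=u(t-s,\cdot)$. Each term containing a derivative of $g$ is then split according to $t=s+(t-s)$, and \eqref{duality} is applied to the first part:
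\[
t\,\E\big[H\,(\partial_jg)(\Phi_s)\big]=\E\big[s\,\I^{(j)}(H)\,g(\Phi_s)\big]+\E\big[H\,(t-s)(\partial_jg)(\Phi_s)\big].
\]
As $g$ and $(t-s)\partial_jg$ are components of $U(t-s,\cdot)$, this proves \eqref{system}.

By Lemmas \ref{lem:rules} and \ref{lem:transfer}, for $0<s\le t\le T$,
\begin{equation}\label{bounds}
|v(t,y,\xi)|\le C(1+|\xi|)^q,\qquad|A^t(s,y,\xi)|\le Cs^{-1/2}(1+|\xi|)^q .
\end{equation}

\medskip
\noindent\emph{Step 2: the weights as a matrix product.}
On $\{N_T=n\}$, set
\[
A_i=A^{T-\zeta_{i-1}}(\delta_i,\bar Y_{i-1},Z_i),\qquad\W_n=A_1\cdots A_n\,v(\delta_{n+1},\bar Y_n,Z_{n+1}).
\]
We claim that
\begin{equation}\label{product}
\Pi=\W_n/\varrho_n .
\end{equation}
By the definitions, $\W_n/\varrho_n$ is the first column of $M_1\cdots M_{n+1}$, where
\[
M_i=\begin{pmatrix}\theta_i&0&0\\ \delta_i\I_i^{(1)}(\theta_i)&\theta_i&0\\ \delta_i\big(\I_i^{(1)}(\theta_i^X)+\I_i^{(2)}(\theta_i^Y)\big)+(T-\zeta_{i-1})\theta_i^c&\theta_i^X&\theta_i^Y\end{pmatrix}.
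\]
An entry of a product of lower triangular matrices is a sum over nonincreasing paths of indices. The constant path gives $\Pi^0$ for the entry $(1,1)$. For the entry $(2,1)$, the path drops at some step $k$, which gives $\Pi^x$. For the entry $(3,1)$ there are two cases. Paths dropping directly from $3$ to $1$ give the first line of $\Pi^y$, because $T-\zeta_{j-1}=\sum_{k=j}^{n+1}\delta_k$. Paths dropping to $2$ at a step $j$ and to $1$ at a step $k>j$ give the second line.

\medskip
\noindent\emph{Step 3: moments.}
If $w\ge0$ is integrable on $(0,T)$ and $\lambda>0$, the inequality $\delta_1+\dots+\delta_n\le T$ gives
\[
\int_{\Delta_n(T)}\prod_{i=1}^nw(\delta_i)\,d\s\le e^{\lambda T}\Big(\int_0^Te^{-\lambda t}w(t)\,dt\Big)^n .
\]
The last integral tends to $0$ as $\lambda\to\infty$. Hence, for every constant $C$,
\begin{equation}\label{sum}
\sum_{n\ge0}C^n\int_{\Delta_n(T)}\prod_{i=1}^nw(\delta_i)\,d\s<\infty .
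\end{equation}
Now let $h\in\mathcal B_\gamma(\R^2)$ and let $p\ge1$ satisfy \eqref{Mp} and $p\gamma<c^{-1}$. By \eqref{bounds} and the independence of the $Z_i$,
\[
\E_\s\big[|\W_n|^{2p}\big]^{1/2}\le C^{n+1}\prod_{i=1}^n\delta_i^{-p/2}.
\]
By Lemma \ref{lem:tail}, $\E_\s[|h(\bar z_{n+1})|^{2p}]^{1/2}\le K(z_0)\|h\|_\gamma^p$, where $K$ is locally bounded and does not depend on the grid. Combining \eqref{renewal}, \eqref{product} and the Cauchy-Schwarz inequality, we get
\begin{equation}\label{moment}
\begin{aligned}
\E\big[|h(\bar z_{N_T+1})\Pi|^p\big]&=\sum_{n\ge0}\int_{\Delta_n(T)}\varrho_n^{1-p}\,\E_\s\big[|h(\bar z_{n+1})\W_n|^p\big]\,d\s\\
&\le\frac{K(z_0)\|h\|_\gamma^p}{(1-F(T))^{p-1}}\sum_{n\ge0}C^{n+1}\int_{\Delta_n(T)}\prod_{i=1}^n\delta_i^{-p/2}f(\delta_i)^{1-p}\,d\s .
\end{aligned}
\end{equation}
This is finite by \eqref{sum}, which proves all the moment statements. The case $p=1$ shows that $V_h$ is well defined for $\gamma<c^{-1}$, with
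\begin{equation}\label{series}
V_h(z_0)=\sum_{n\ge0}\int_{\Delta_n(T)}\E_\s\big[h(\bar z_{n+1})\W_n\big]\,d\s .
\end{equation}

\medskip
\noindent\emph{Step 4: smooth payoffs.}
Let $h\in\mathcal C_b^\infty(\R^2)$. Substituting \eqref{system} into itself gives, for every $n\ge1$,
\[
U(T,z_0)=\sum_{l=0}^{n-1}\int_{\Delta_l(T)}\E_\s\big[h(\bar z_{l+1})\W_l\big]\,d\s+\int_{\Delta_n(T)}\E_\s\big[A_1\cdots A_n\,U(T-s_n,\bar z_n)\big]\,d\s .
\]
By \eqref{bounds}, all these integrals converge absolutely, and the last one is at most
\[
\|U\|_\infty\,C^n\int_{\Delta_n(T)}\prod_{i=1}^n\delta_i^{-1/2}\,d\s.
\]
This tends to $0$ by \eqref{sum}. Thus \eqref{goal} follows from \eqref{series}.

\medskip
\noindent\emph{Step 5: measurable payoffs.}
Suppose first that $h$ is bounded and Borel. We check that $V_h$ is continuous. The function $G_t(z)=\E[h(\Phi_t)v]$ is bounded uniformly in $(t,z)$, and it equals
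\[
\int_{\R^2}h(z')\,v\big(t,y,\Lambda_t(y)^{-1}(z'-\mu_t(z))\big)\,\bar p_t(z,z')\,dz',
\]
where $\bar p_t(z,\cdot)$ is the density of $\mathcal N(\mu_t(z),\Sigma_t(y))$. For fixed $t>0$, the integrand is continuous in $z$ and has a Gaussian bound in $z'$, locally uniformly in $z$. So $G_t$ is continuous. Integrating out $Z_{n+1}$ in \eqref{series} replaces $h(\bar z_{n+1})\W_n$ with $A_1\cdots A_nG_{\delta_{n+1}}(\bar z_n)$. This is continuous in $z_0$ for fixed $\s$ and $Z_i$. By \eqref{bounds}, \eqref{sum} and dominated convergence, $V_h$ is continuous.

Write $V_h=(V_h^0,V_h^x,V_h^y)^\top$. Consider the bounded Borel functions $h$ such that, for all $z,e\in\R^2$,
\[
P_Th(z)=V_h^0(z),\qquad T\big(P_Th(z+e)-P_Th(z)\big)=\int_0^1(e_1V_h^x+e_2V_h^y)(z+\lambda e)\,d\lambda .
\]
They form a vector space, which contains the algebra $\mathcal C_b^\infty(\R^2)$ by Step 4. It is closed under bounded pointwise convergence, since $\E|\Pi|$ is locally bounded in $z_0$ by \eqref{moment}. By the functional monotone class theorem, it contains every bounded Borel function. As $V_h$ is continuous, $P_Th$ is $\mathcal C^1$ and \eqref{goal} holds for all such $h$.

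Finally, let $h\in\mathcal B_\gamma(\R^2)$ with $\gamma<\gamma'<c^{-1}$, and put $h_R=h\mathbf 1_{\{|z|\le R\}}$. Then $\|h-h_R\|_{\gamma'}\to0$ as $R\to\infty$, so $V_{h_R}\to V_h$ locally uniformly by \eqref{moment} with $p=1$. Moreover, $P_T|h|=\lim_RV^0_{|h_R|}<\infty$ by monotone convergence and \eqref{moment}, so $P_Th_R\to P_Th$ pointwise. The $\mathcal C^1$ functions $P_Th_R$ thus converge to $P_Th$, and their gradients converge locally uniformly. Hence $P_Th$ is $\mathcal C^1$ and satisfies \eqref{goal}.
\end{proof}

\begin{remark}
The only property of $(\vartheta^X,\vartheta^Y)$ used above is \eqref{admissible}. Theorem \ref{thm:ibp} therefore holds for every pair with that property, provided $\vartheta^c$ is defined by the same formula and the weights of the last step are unchanged. Since $m'-1\in\M_2$, the simpler choice $\vartheta^X=0$, $\vartheta^Y=\vartheta$ is allowed.
\end{remark}

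\appendix
\section{Two technical results}\label{app}

\subsection{Gaussian moments of the chain}

\begin{lem}\label{lem:tail}
If $0\le\lambda<2/c$, then $\E_\s[\exp(\lambda|\bar z_{n+1}|^2)]$ is bounded uniformly in $n$ and $\s\in\Delta_n(T)$, and locally uniformly in $z_0$.
\end{lem}

\begin{proof}
Put $\sigma^2=\kappa Te^{2LT}$, so that $8\lambda\sigma^2<1$. Let $(D_i)$ be either of the sequences
\[
D_i^X=\sum_{l=1}^i\big(\Lambda_{\delta_l}(\bar Y_{l-1})Z_l\big)_1,\qquad D_i^Y=\bar Y_i-m_{\zeta_i}(y_0).
\]
Then $D_0=0$. Given $Z_1,\dots,Z_{i-1}$, the variable $D_i$ is Gaussian, with variance at most $\kappa\delta_i$ and mean at most $e^{L\delta_i}|D_{i-1}|$ in absolute value. For $D^Y$, this is because $m_{\zeta_i}=m_{\delta_i}\circ m_{\zeta_{i-1}}$ and $m_{\delta_i}$ is $e^{L\delta_i}$-Lipschitz. Therefore, for all real $\eta$,
\[
\E_\s[\cosh(\eta D_i)]\le e^{\eta^2\kappa\delta_i/2}\,\E_\s\big[\cosh(\eta e^{L\delta_i}D_{i-1})\big],
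\]
and by induction $\E_\s[\cosh(\eta D_{n+1})]\le e^{\eta^2\sigma^2/2}$. Averaging over $\eta\sim\mathcal N(0,8\lambda)$ gives
\[
\E_\s\big[\exp(4\lambda D_{n+1}^2)\big]\le(1-8\lambda\sigma^2)^{-1/2}.
\]
Finally,
\[
|\bar z_{n+1}|^2\le2\big(|x_0|+(|r|+\kappa)T\big)^2+2m_T(y_0)^2+2(D^X_{n+1})^2+2(D^Y_{n+1})^2,
\]
and the Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\subsection{Failure of the moment bound in the equality case}

\begin{lem}\label{lem:sharp}
Let $\rho=0$, $b_Y=0$, $\sigma_S=1$, $a_Y(y)=1+\frac12\sin y$ and $y_0=0$, so that \textbf{(AR)} and \textbf{(ND)} hold. For the Beta jump times of Example \ref{ex:beta} and any $p\ge1$ with $p(\frac12-\alpha)\ge1-\alpha$, none of $\Pi^0$, $\Pi^x$, $\Pi^y$ belongs to $L^p(\mathbb P)$. In particular, the moment statements fail for $h\equiv1$, $\alpha=\frac14$ and $p=3$.
\end{lem}

\begin{proof}
Here $m_t(y)=y$, $\Lambda_t(y)=\sqrt t\,\mathrm{diag}(1,\sigma_Y(y))$ and $\vartheta=\I^{(2,2)}(c_Y)$. As $s\downarrow0$,
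\[
\sqrt s\,\vartheta(s,0,\xi)=\frac1{4\sqrt s}(\xi_2-\partial_{\xi_2})^2\sin(\sqrt s\,\xi_2)\longrightarrow\frac14(\xi_2^3-3\xi_2).
\]
By \eqref{admissible}, $\sqrt s\,\vartheta^Y(s,0,\xi)$ has the same limit. Also,
\[
v(t,y,\xi)=\Big(1,\ \sqrt t\,\xi_1,\ \frac{\sqrt t\,\xi_2+t\,\sigma_Y'(y)(\xi_2^2-1)}{\sigma_Y(y)}\Big)^\top .
\]
Take the grid with a single jump, at time $s$, and write $\W_1=(\W^0,\W^x,\W^y)^\top$. With $\vartheta$ and $\vartheta^Y$ evaluated at $(s,0,Z_1)$, we have
\[
\W^0=\vartheta,\qquad\E_s[\W^xZ_2^1\mid Z_1]=\sqrt{T-s}\;\vartheta,\qquad\E_s[\W^yZ_2^2\mid Z_1]=\frac{\sqrt{T-s}}{\sigma_Y(\bar Y_1)}\,\vartheta^Y .
\]
The conditional H\"older inequality and Fatou's lemma give $\liminf_{s\downarrow0}s^{p/2}\,\E_s[|\W^\bullet|^p]>0$ for each $\bullet\in\{0,x,y\}$. Keep only the term $n=1$ in \eqref{renewal}, and use \eqref{product} and $\varrho_1\le f(s)$. For some $\varepsilon>0$, we obtain
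\[
\E[|\Pi^\bullet|^p]\ge\int_0^Tf(s)^{1-p}\,\E_s[|\W^\bullet|^p]\,ds\ge\varepsilon\int_0^\varepsilon s^{\alpha(p-1)-p/2}\,ds=\infty .\qedhere
\]
\end{proof}

\end{document}
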